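\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\renewcommand{\i}{\mathrm{i}}
\newcommand{\amp}{\mathcal{A}}
\newcommand{\bmp}{\mathcal{B}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\cb}{\bar c}
\newcommand{\tb}{\bar\theta}
\newcommand{\cd}{\!\cdot\!}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Wp}{W_{\rm phys}}
\newcommand{\Ws}{W_{\rm sq}}
\newcommand{\Wc}{W_{\times}}

\begin{document}

\title{Signed Squares and Singlet Sums for External Ghosts in QCD}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Summing the polarisations of several external gluons with $-\eta^{\mu\nu}$
requires amplitudes with external Faddeev-Popov ghosts. Kachelrie{\ss} and
Malmquist found that these enter through cross terms. They concluded that the
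textbook rule, which adds squared amplitudes with a factor $-1$ per ghost pair,
is wrong in general. We prove that in the Feynman gauge the textbook rule is
exact for any number of gluons and loops, at each point of phase space. Both
rules belong to a continuous family: the ghost labels may be contracted with a
$2\times2$ matrix $G$ if and only if $\det G=1$. The reason is anti-BRST
invariance, while BRST invariance alone allows only the cross terms. We then
derive a new rule which needs $m+1$ times fewer squares in the sector with $m$
ghost pairs, and we show that no shorter ghost rule follows from the two Ward
identities. At tree level, the rules extend to spontaneously broken theories.
The Feynman gauge is essential: for a gauge parameter $\xi$ on internal lines,
the textbook rule misses the summed square of the four-gluon amplitude by
exactly $216\,g^4(1-\xi)^2$.
\end{abstract}

\section{Introduction}
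\label{sec:intro}

An unpolarised cross section contains one polarisation sum for each external
gauge boson. For a massless boson with momentum $k$, the sum over the physical
states is
\begin{equation}
  \label{eq:P}
  P^{\mu\nu}=-\eta^{\mu\nu}+k^\mu r^\nu+r^\mu k^\nu ,
  \qquad r\cd k=1,\quad r^2=0 .
\end{equation}
The auxiliary vector $r$ drops out at the end of the calculation, but it
inflates every step on the way. In QED, current conservation permits us to
discard the terms containing $r$ from the start. In QCD, discarding them for two
or more gluons changes the result, and the change has to be compensated by
amplitudes in which gluons are replaced by Faddeev-Popov ghosts.

That such a compensation is possible has been known since the unitarity proofs
of 't~Hooft~\cite{tHooft} and of Kugo and Ojima~\cite{KO}, and programs like
CompHEP~\cite{CompHEP} rely on it. Its precise form has been less clear. Cutler
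and Sivers~\cite{CS} used external ghosts for $gg\to gg$, but did not obtain the
accepted result of Ref.~\cite{CKR}. The rule in Nachtmann's
textbook~\cite{Nachtmann}, as reported in Ref.~\cite{KM}, is to add the squares
of all ghost amplitudes with a factor $(-1)^m$ for $m$ ghost pairs.
Kachelrie{\ss} and Malmquist~\cite{KM} noted that this rule had apparently been
checked only in the simplest case. From the cutting rules they obtained a
different one, in which each amplitude multiplies the complex conjugate of the
amplitude with ghosts and antighosts interchanged. They showed in the four-gluon
case that a single cross term is not a signed square, and inferred that the
textbook rule is incorrect. As far as we know, this conclusion has not been
challenged.

In this work, we show that the cross terms are only one of infinitely many
correct choices, that the signed squares are another, and that a third choice is
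shorter than both. We start in Section~\ref{sec:example} with four-gluon
scattering, where squares and cross terms differ one by one but have the same
sum. The explanation is a second Ward identity, which we derive from anti-BRST
invariance in Section~\ref{sec:ward}. In Section~\ref{sec:general} we use it to
obtain the family of rules~(\ref{eq:family}) for all multiplicities and loop
orders. Section~\ref{sec:singlet} contains the shorter rule~(\ref{eq:singlet})
and the proof that it is optimal. In Section~\ref{sec:beyond} we consider five
gluons, other values of the gauge parameter and massive gauge bosons. We
summarise in Section~\ref{sec:summary}.

\section{Squares and Cross Terms in a Four-Gluon Example}
\label{sec:example}

We take all momenta as incoming. The $n$ gluons whose polarisation sums are
replaced by $-\eta^{\mu\nu}$ will be called covariant. All other external
particles, which may include further gluons, are in physical states. A
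configuration $\sigma$ assigns to each covariant leg one of the fields $A$, $c$
and $\cb$, with the same number $m=m(\sigma)$ of $c$'s and $\cb$'s. Exchanging
$c\leftrightarrow\cb$ on all legs gives $\bar\sigma$. We fix the sign of the
amplitude $\amp_\sigma$ by ordering the anticommuting external fields according
to their leg number.

The amplitude $\amp_\sigma$ has $n-2m$ open Lorentz indices. We write
$(\amp,\bmp)$ for the contraction of $\amp$ with $\bmp^*$ using one factor
$-\eta^{\mu\nu}$ per index, and $\|\amp\|^2=(\amp,\amp)$. The latter quantity
need not be positive. The two rules then read
\begin{equation}
  \label{eq:rules}
  \Wc=\sum_\sigma(\amp_\sigma,\amp_{\bar\sigma}),
  \qquad
  \Ws=\sum_\sigma(-1)^{m}\|\amp_\sigma\|^2 .
\end{equation}
Both are meant to reproduce $\Wp$, the sum of $|\amp|^2$ over the physical
polarisations of the $n$ gluons. Their difference is
\begin{equation}
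  \label{eq:difference}
  \Ws-\Wc=\sum_{m\geq1}\Delta_m,
  \qquad
  \Delta_m=\frac{(-1)^m}{2}\sum_{m(\sigma)=m}
  \big\|\amp_\sigma-(-1)^m\amp_{\bar\sigma}\big\|^2 .
\end{equation}
Since the norm is indefinite, the difference can vanish even if
$\amp_\sigma\neq(-1)^m\amp_{\bar\sigma}$.

This happens already in the example of Ref.~\cite{KM}, which has one physical
and three covariant gluons. With the ghosts in the final state, Eqs.~(13)
and~(16) of that reference give $g^4(-90+216\,tu/s^2)$ for the cross term and
$g^4(108+36\,t/s-216\,tu/s^2)$ for the square. The textbook rule also contains
the square with the two ghosts exchanged, which follows from
$t\leftrightarrow u$. Because $t+u=-s$,
\begin{equation}
  \label{eq:KMnumbers}
  \Big(108+36\frac ts-216\frac{tu}{s^2}\Big)
  +\Big(108+36\frac us-216\frac{tu}{s^2}\Big)
  =-2\Big(-90+216\frac{tu}{s^2}\Big).
\end{equation}
Hence subtracting the two squares is the same as adding the two cross terms.

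We now make all four gluons covariant. For later use, we keep the gauge
parameter $\xi$ in the internal propagators. Let $s=(k_1+k_2)^2$,
$t=(k_1+k_3)^2$, $u=(k_1+k_4)^2$ and, labelling colours by leg numbers,
\begin{equation}
  C_s=f^{12e}f^{34e},\quad C_t=f^{13e}f^{42e},\quad C_u=f^{14e}f^{23e},
  \qquad C_s+C_t+C_u=0 .
\end{equation}
We contract the open indices with arbitrary vectors $a_j$ and denote by $H_{ij}$
the amplitude for the ordered pair of external fields $\cb_i\,c_j$. Its three
diagrams give
\begin{align}
  H_{12}=g^2\Big[&\frac{C_s}{s}
  \Big(k_1-\frac{1-\xi}{2}(k_1+k_2)\Big)\cd J \nonumber\\
  &+\frac{C_t}{t}\,(k_1\cd a_3)\,(k_1+k_3)\cd a_4
  -\frac{C_u}{u}\,(k_1\cd a_4)\,(k_1+k_4)\cd a_3\Big],
  \label{eq:H}
\end{align}
where the three-gluon vertex contributes
\begin{equation}
  J^\mu=(a_3\cd a_4)(k_3-k_4)^\mu+a_4^\mu\,(k_3+2k_4)\cd a_3
  -a_3^\mu\,(2k_3+k_4)\cd a_4 .
\end{equation}
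The exchange $1\leftrightarrow2$ acts as $t\leftrightarrow u$, $C_s\to-C_s$ and
$C_t\leftrightarrow-C_u$. Using momentum conservation, which gives in particular
$(k_1+k_2)\cd J=(k_3\cd a_3)(k_3\cd a_4)-(k_4\cd a_3)(k_4\cd a_4)$, we find
\begin{equation}
  \label{eq:Hdiff}
  H_{12}-H_{21}=g^2\big[(k_3\cd a_3)(X\cd a_4)-(Y\cd a_3)(k_4\cd a_4)\big]
\end{equation}
with
\begin{equation}
  X=\xi\frac{C_s}{s}k_3+\frac{C_t}{t}k_2+\frac{C_u}{u}k_1,
  \qquad
  Y=\xi\frac{C_s}{s}k_4+\frac{C_t}{t}k_1+\frac{C_u}{u}k_2 .
\end{equation}
The Jacobi identity implies $k_4\cd X=k_3\cd Y=(\xi-1)C_s/2$. Since $k_3$ and
$k_4$ are null,
\begin{equation}
  \|H_{12}-H_{21}\|^2=-2g^4(k_3\cd Y)(k_4\cd X)
  =-\tfrac12\,g^4(1-\xi)^2C_s^2 .
\end{equation}
In our ordering convention $\amp_{\cb cAA}=H_{12}$ and $\amp_{c\cb AA}=-H_{21}$.
Summing over the six pairs of legs, we therefore obtain
$\Delta_1=g^4(1-\xi)^2(C_s^2+C_t^2+C_u^2)$.

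An amplitude with four ghosts consists of two gluon-exchange diagrams,
\begin{equation}
  \label{eq:fourghost}
  \amp_{\cb c\cb c}=-g^2\Big[\frac t2\Big(\frac{C_s}{s}+\frac{C_u}{u}\Big)
  +\frac{1-\xi}{4}(C_s+C_u)\Big].
\end{equation}
Its partner $\amp_{c\cb c\cb}$ follows from the even permutation $(12)(34)$,
which leaves this expression unchanged. The other two pairs of four-ghost
amplitudes are relabellings of this pair, and thus $\Delta_2=0$. The colour sum
of each $C^2$ is $N_c^2(N_c^2-1)=72$, so that
\begin{equation}
  \label{eq:fourresult}
  \sum_{\rm colours}(\Ws-\Wc)=216\,g^4(1-\xi)^2 .
\end{equation}
In the Feynman gauge, the two rules give the same result for $gg\to gg$.

\section{Two Ward Identities}
\label{sec:ward}

To understand this agreement, we return to the Lagrangian
\begin{equation}
  \label{eq:L}
  \mathcal L=\mathcal L_{\rm inv}-\frac1{2\xi}(\partial\cd A)^2
  +\partial^\mu\cb\cdot D_\mu c .
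\end{equation}
Here $\mathcal L_{\rm inv}$ is the gauge-invariant part,
$D_\mu c=\partial_\mu c+gA_\mu\times c$ and
$(A\times c)^a=f^{abc}A^bc^c$. Besides the BRST transformation $\delta$, the
action has the anti-BRST symmetry $\bar\delta$ of Curci and Ferrari~\cite{CF}
and Ojima~\cite{Ojima}, recently reviewed in Ref.~\cite{Binosi}:
\begin{equation}
  \label{eq:brst}
  \begin{aligned}
  \delta A_\mu&=D_\mu c, &\quad \delta c&=-\tfrac g2\,c\times c,
  &\quad \delta\cb&=-\xi^{-1}\partial\cd A,\\
  \bar\delta A_\mu&=D_\mu\cb, & \bar\delta\cb&=-\tfrac g2\,\cb\times\cb,
  & \bar\delta c&=\xi^{-1}\partial\cd A-g\,\cb\times c .
  \end{aligned}
\end{equation}
On quarks, $\delta$ and $\bar\delta$ act as gauge transformations with the
parameters $c$ and $\cb$. The second invariance is quickly checked. In the
variation of the ghost term, the pieces cubic in the ghosts cancel. After a
partial integration, $\bar\delta\mathcal L$ is then
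$\xi^{-1}(\partial\cd A)\cdot(D_\mu\partial^\mu-\partial^\mu D_\mu)\cb$, which
vanishes because $f^{abc}$ is antisymmetric.

We need the consequences of these symmetries for on-shell amplitudes with
arbitrary polarisation vectors. For $\delta$ they are well
known~\cite{tHooft,KO,Borsten}. We give a derivation which covers both
symmetries and shows where the choice $\xi=1$ enters. We use dimensional
regularisation, and define on-shell loop amplitudes in the usual way, by setting
$k_j^2=0$ before the loop integrations. The momenta are taken away from the
singularities of the amplitude.

Three standard facts about the effective action $\Gamma[\Phi]$ are required,
where $\Phi$ collects all fields. First, connected amplitudes are sums of tree
diagrams built from $\Gamma$. Second, if action and measure are invariant under
$\Phi\to\Phi+\epsilon\,\delta\Phi$, then $\Gamma$ is invariant under
$\Phi\to\Phi+\epsilon\langle\delta\Phi\rangle$, where the expectation value is
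taken in the presence of the sources that produce $\Phi$. These two facts are
derived in Sections~16.1 and~16.4 of Ref.~\cite{Weinberg}. Third, the gluon
self-energy is transverse~\cite{ST}.

For either symmetry we write the variation, including the anticommuting
parameter $\epsilon$, as $L\Phi+N(\Phi)$. Here $L$ is linear and $N$ is at least
quadratic in the fields. Similarly, we split
$\Gamma=\frac12K(\Phi,\Phi)+\Gamma^{\rm int}[\Phi]$ with a symmetric bilinear
form $K$. The generating functional $\M[\varphi]$ of the amputated connected
amplitudes is the value of
$\frac12K(\Phi-\varphi,\Phi-\varphi)+\Gamma^{\rm int}[\Phi]$ at its stationary
point $\Phi=\varphi+\ldots$\,. The derivatives in an arbitrary direction $\zeta$
therefore satisfy
\begin{equation}
  \label{eq:stationary}
  \dd\Gamma_\Phi(\zeta)=K(\varphi,\zeta),\qquad
  \dd\M_\varphi(\zeta)=-K(\Phi-\varphi,\zeta)=\dd\Gamma^{\rm int}_\Phi(\zeta).
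\end{equation}
The invariance of $\Gamma$ now reads $K(\varphi,L\Phi+N(\Phi))=0$. Its quadratic
part gives $K(\varphi,L\zeta)=-K(L\varphi,\zeta)$, and hence
$K(\varphi,L\Phi)=-K(L\varphi,\Phi-\varphi)$. Combining these relations, we
obtain
\begin{equation}
  \label{eq:master}
  \dd\M_\varphi(L\varphi)=-K\big(\varphi,N(\Phi)\big).
\end{equation}

We choose $\varphi$ as a sum of plane waves and keep the term linear in each of
them. On the right-hand side of Eq.~(\ref{eq:master}), $K$ acts on a single wave
$j$. The other waves are shared among at least two trees in $N(\Phi)$, so none
of these trees has a propagator with the momentum $k_j$. Thus the right-hand
side vanishes whenever the external waves are annihilated by $K$.

We normalise the gluon and ghost fields to unit residue, and mean by the Feynman
gauge that $\xi=1$ in this normalisation. For massless quarks the on-shell
self-energies are scaleless, and this is just the bare Feynman gauge. Up to
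signs, the gluon and ghost kernels are then
\begin{equation}
  Z_A(k^2)(k^2\eta_{\mu\nu}-k_\mu k_\nu)+k_\mu k_\nu
  \quad\text{and}\quad Z_c(k^2)\,k^2,\qquad Z_A(0)=Z_c(0)=1 .
\end{equation}
Both vanish at $k^2=0$, whatever the polarisation vector. It remains to find
$L$. Lorentz invariance, colour and ghost number allow for the BRST
transformation only the linear terms
$\langle\delta A_\mu\rangle=\alpha(k^2)\,\partial_\mu c$ and
$\langle\delta\cb\rangle=-\beta(k^2)\,\partial\cd A$. The invariance of $K$
requires $\alpha=Z_c\beta$. On shell, $L$ is therefore its tree-level expression
times a constant, which is non-zero in perturbation theory. The same argument
applies to $\langle\bar\delta A_\mu\rangle=\bar\alpha\,\partial_\mu\cb$ and
$\langle\bar\delta c\rangle=\bar\beta\,\partial\cd A$.

On the covariant leg $j$ we now insert the wave
\begin{equation}
  (A^\mu,c,\cb)=(a_j^\mu,\i\theta_j,\i\tb_j)\,\mathrm e^{-\i k_j\cdot x}
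\end{equation}
with a fixed colour and with Grassmann variables $\theta_j$, $\tb_j$. From here
on, $\M$ denotes the resulting polynomial, which is linear in
$(a_j,\theta_j,\tb_j)$ for each $j$. Its coefficients are the amplitudes
$\amp_\sigma$, up to a factor $\i^{2m}$ that cancels in all products below. The
physical legs do not transform under $L$, because they carry no ghosts and
satisfy $k\cd\varepsilon=0$. Equation~(\ref{eq:master}) becomes
\begin{equation}
  \label{eq:ward}
  Q\M=0,\qquad \bar Q\M=0,
\end{equation}
where
\begin{equation}
  \label{eq:Q}
  Q=\sum_{j=1}^n\big(\theta_j\,k_j\cd\partial_{a_j}
  +k_j\cd a_j\,\partial_{\tb_j}\big),\qquad
  \bar Q=\sum_{j=1}^n\big(\tb_j\,k_j\cd\partial_{a_j}
  -k_j\cd a_j\,\partial_{\theta_j}\big).
\end{equation}
These identities hold at each loop order and for each assignment of colours.
From $k_j^2=0$ it follows that $Q^2=\bar Q^2=\{Q,\bar Q\}=0$.

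As a check of the signs, we use the amplitudes of Section~\ref{sec:example} at
$\xi=1$. Equation~(\ref{eq:H}) gives
\begin{equation}
  \label{eq:Hlong}
  H_{12}\big|_{a_4=k_4}=\frac{g^2}{2}
  \Big[(C_tk_4-C_sk_1)\cd a_3+\frac us\,C_s\,k_3\cd a_3\Big].
\end{equation}
Relabelling the legs and comparing with Eq.~(\ref{eq:fourghost}), we find
\begin{equation}
  \begin{aligned}
  H_{12}\big|_{a_4=k_4}-H_{14}\big|_{a_2=k_2}&=(k_3\cd a_3)\,\amp_{\cb c\cb c},\\
  H_{12}\big|_{a_4=k_4}-H_{42}\big|_{a_1=k_1}&=-(k_3\cd a_3)\,\amp_{\cb cc\cb}.
  \end{aligned}
\end{equation}
These are the $\tb_1\theta_2\theta_4$ component of $Q\M=0$ and the
$\tb_1\theta_2\tb_4$ component of $\bar Q\M=0$.

\section{Extension to Any Number of Gluons}
\label{sec:general}

The rest of the argument is linear algebra at fixed momenta. We first use only
$Q$, adapting the quartet argument of Kugo and Ojima~\cite{KO} to our notation.
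Let $\M$ and $\N$ be annihilated by $Q$, with the coefficients $\amp_\sigma$ and
$\bmp_\sigma$. Let $\N^*$ be the polynomial with complex conjugate coefficients,
written in a second set of variables $(a',\theta',\tb')$. The operator $Q$ is
real, and so $\mathbf Q=Q+Q'$ annihilates the product $\M\N^*$.

For each leg, whose index we suppress, we define
\begin{align}
  \Pi&=P^{\mu\nu}\,\partial_{a^\mu}\partial_{a'^\nu},\\
  \Omega&=-\partial_a\cd\partial_{a'}+\partial_{\tb}\,\partial_{\theta'}
  -\partial_\theta\,\partial_{\tb'},\label{eq:Omega}\\
  R&=\partial_\theta\;r\cd\partial_{a'}+\partial_{\theta'}\;r\cd\partial_a .
\end{align}
The operator $\Pi$ performs the physical polarisation sum. Using
\begin{equation}
  [\partial_{a^\mu},Q]=k_\mu\partial_{\tb},\qquad
  \{\partial_\theta,Q\}=k\cd\partial_a,\qquad \{\partial_{\tb},Q\}=0,
\end{equation}
together with $r\cd k=1$ and $P^{\mu\nu}k_\nu=0$, we find
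$[\Pi,\mathbf Q]=[\Omega,\mathbf Q]=0$ and
\begin{equation}
  \{R,\mathbf Q\}=k\cd\partial_a\;r\cd\partial_{a'}
  +r\cd\partial_a\;k\cd\partial_{a'}
  +\partial_\theta\,\partial_{\tb'}-\partial_{\tb}\,\partial_{\theta'}
  =\Pi-\Omega .
\end{equation}
Exchanging $\Pi_j$ for $\Omega_j$ one leg at a time gives
\begin{equation}
  \prod_j\Pi_j-\prod_j\Omega_j=\{\mathbf R,\mathbf Q\},\qquad
  \mathbf R=\sum_j\Pi_1\cdots\Pi_{j-1}R_j\,\Omega_{j+1}\cdots\Omega_n .
\end{equation}
The anticommutator vanishes on $\M\N^*$, because $\mathbf Q$ annihilates both
$\M\N^*$ and the constant $\mathbf R\,\M\N^*$. Hence
\begin{equation}
  \label{eq:lemma}
  \sum_{\rm phys.\,pol.}\amp\,\bmp^*=\prod_j\Omega_j\;\M\N^* .
\end{equation}
We will see below that this is the cross-term rule of Ref.~\cite{KM}.

Now we add the second identity. With $(\theta^1,\theta^2)=(\theta,\tb)$,
$\partial_\alpha=\partial/\partial\theta^\alpha$ and
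$\epsilon^{12}=-\epsilon^{21}=1$, the operators $(Q^1,Q^2)=(Q,\bar Q)$ are
\begin{equation}
  Q^\alpha=\sum_j\big(\theta_j^\alpha\,k_j\cd\partial_{a_j}
  +k_j\cd a_j\;\epsilon^{\alpha\beta}\partial_{j\beta}\big).
\end{equation}
They form a doublet under the substitution $\theta_j\to U\theta_j$ with
$U\in\mathrm{SL}(2,\mathbb C)$. Consequently, the space $\K$ of all solutions of
Eq.~(\ref{eq:ward}) is mapped to itself by this group.

Ghost rotations of this kind are familiar as symmetries of the Landau gauge and
of gauges with a quartic ghost coupling~\cite{BT,DJ}. They are not symmetries of
the Feynman gauge, and Eq.~(\ref{eq:Hdiff}) shows that they do change the
amplitudes. What matters is that the rotated amplitudes still obey the Ward
identities and have the same ghost-free part. We may therefore rotate
\emph{one factor only} in Eq.~(\ref{eq:lemma}), replacing $\N^*(a',\theta')$ by
$\N^*(a',U\theta')$.

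This leaves the left-hand side unchanged. On the right-hand side, the ghost part
$-\epsilon^{\alpha\beta}\partial_\alpha\partial'_\beta$ of $\Omega$ turns into
$G^{\alpha\beta}\partial_\alpha\partial'_\beta$ with $G=-\epsilon\,U^{\rm T}$.
Every matrix with $\det G=1$ is of this form. To carry out the derivatives in a
term with $2m$ ghosts, we move each primed Grassmann variable next to its
partner, which gives the sign $(-1)^{m(2m-1)}=(-1)^m$. The $2m$ factors
$\partial\,\partial'\,\theta\theta'=-1$ give no further sign. Thus, for all
$\M,\N\in\K$ and every $G$ with $\det G=1$,
\begin{equation}
  \label{eq:family}
  \boxed{\;\sum_{\rm phys.\,pol.}\amp\,\bmp^*
  =\sum_{\sigma,\tau}(-1)^m\,(\amp_\sigma,\bmp_\tau)
  \prod_{\text{ghost legs }j}G^{\sigma_j\tau_j}\;}
\end{equation}
The sum runs over all pairs of configurations with ghosts on the same legs.

The condition on $G$ is also necessary. For $n=2$, the $\theta_1$ component of
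$Q\M=0$ and the $\tb_1$ component of $\bar Q\M=0$ together imply
$\amp_{c\cb}=-\amp_{\cb c}$. For an arbitrary matrix $G$, the ghost terms in
Eq.~(\ref{eq:family}) with $\bmp=\amp$ then add up to
$-2\det G\,|\amp_{c\cb}|^2$. Since $\amp_{c\cb}\neq0$ for $q\bar q\to gg$, only
$\det G=1$ gives the right answer.

Both $\sigma$ and $\tau$ have ghost number zero. They therefore differ on an
even number $2q$ of legs, half of which change from $c$ to $\cb$. Setting
$x=G^{11}G^{22}$, so that $G^{12}G^{21}=x-1$, we obtain
\begin{equation}
  \label{eq:x}
  \Wp=\sum_{\sigma,\tau}(-x)^{m-q}(1-x)^q\,(\amp_\sigma,\amp_\tau)
  \qquad\text{for every }x .
\end{equation}
At $x=0$ only $\tau=\bar\sigma$ contributes, and at $x=1$ only $\tau=\sigma$.
This proves
\begin{equation}
  \label{eq:main}
  \Wp=\Wc=\Ws
\end{equation}
in the Feynman gauge, for any number of gluons and to all orders. Neither a
phase-space integral nor a colour sum was used. Since $\M$ and $\N$ may be
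different, Eq.~(\ref{eq:family}) holds separately for the interference of any
two loop orders and for colour-correlated matrix elements.

\section{Using Fewer Ghost Terms}
\label{sec:singlet}

The invariance of $\K$ also shows that most terms in the rules~(\ref{eq:rules})
are redundant when $n$ is large. Under the subgroup $\mathrm{SU}(2)$, each ghost
leg carries spin $1/2$, with $c$ and $\cb$ as its two states. Let $\M^{(J)}$ be
the part of $\M$ with total ghost spin $J$. The projector on this part is a
polynomial in the Casimir operator. It therefore preserves $\K$, the ghost
number and the set of legs occupied by ghosts. Only $\M^{(0)}$ has a ghost-free
term. Applying Eq.~(\ref{eq:family}) with $G=1$ to $\M^{(J)}$, we find
\begin{equation}
  \label{eq:sumrules}
  \sum_\sigma(-1)^m\big\|\amp_\sigma^{(J)}\big\|^2=\delta_{J0}\,\Wp .
\end{equation}
The contributions of each non-zero spin cancel among themselves, and we may keep
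the singlets alone.

An orthonormal basis of the singlets is obtained by coupling the spins in the
order of the legs. Its elements are labelled by paths $p=(J_0,J_1,\ldots,J_n)$
with $J_0=J_n=0$ and $J_j\geq0$. A step with $J_j=J_{j-1}$ means that leg $j$ is
a gluon, and a step with $J_j=J_{j-1}\pm\frac12$ means that it is a ghost. Let
$2\mu_j$ be the number of $c$'s minus the number of $\cb$'s on the first $j$
legs of $\sigma$. In terms of Clebsch-Gordan coefficients, the singlet
amplitudes are
\begin{equation}
  \amp_p=\sum_\sigma\amp_\sigma\prod_{\text{ghost legs }j}
  \big\langle J_{j-1},\mu_{j-1};\tfrac12,\mu_j-\mu_{j-1}\,\big|\,J_j,\mu_j
  \big\rangle ,
\end{equation}
where $\sigma$ has its ghosts on the legs prescribed by $p$. For a single ghost
pair this is $(\amp_{c\cb}-\amp_{\cb c})/\sqrt2$. The case $J=0$ of
Eq.~(\ref{eq:sumrules}) becomes
\begin{equation}
  \label{eq:singlet}
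  \boxed{\;\Wp=\sum_p(-1)^{m(p)}\,\|\amp_p\|^2\;}
\end{equation}

On a given set of $2m$ legs there are $\binom{2m}{m}$ configurations, but only
$d_m=\binom{2m}{m}/(m+1)$ singlets. The total number of terms in
Eq.~(\ref{eq:singlet}) is the Motzkin number $\sum_m\binom{n}{2m}d_m$.
Table~\ref{tab:count} compares the three rules. For large $n$ the sums are
dominated by $m\simeq n/3$. The singlet rule is then shorter than the textbook
rule by a factor of about $n/3$, and shorter than the cross-term rule by about
$n/6$.

\begin{table}[ht]
  \centering
  \begin{tabular}{lrrrrrrr}
    \hline
    covariant gluons $n$ & 2 & 3 & 4 & 5 & 6 & 7 & 8\\
    \hline
    signed squares & 3 & 7 & 19 & 51 & 141 & 393 & 1107\\
    cross terms    & 2 & 4 & 10 & 26 & 71 & 197 & 554\\
    singlets       & 2 & 4 & 9 & 21 & 51 & 127 & 323\\
    \hline
  \end{tabular}
  \caption{Number of contractions in each rule, before crossing symmetry is
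    used. A cross term and its complex conjugate are counted as one.}
  \label{tab:count}
\end{table}

We finally ask whether the Ward identities allow for a still shorter rule. By a
ghost rule we mean any expression
\begin{equation}
  \label{eq:ansatz}
  \sum_S\sum_{\sigma,\tau}w^S_{\sigma\tau}\,(\amp_\sigma,\amp_\tau),
\end{equation}
where $\sigma$ and $\tau$ have their ghosts on the set of legs $S$. The scalar
weights $w^S_{\sigma\tau}$ are arbitrary and may even depend on the momenta. We
say that a rule follows from a set of Ward identities if it gives $\Wp$ for
every solution of these identities with ghost number zero.

To constrain the weights, we construct test solutions from
\begin{align}
  u_{ij}&=Q\big[\tb_i\,(r_j\cd a_j)\big]
  =(k_i\cd a_i)(r_j\cd a_j)-\tb_i\theta_j,\\
  v_{ij}&=Q\bar Q\big[(r_i\cd a_i)(r_j\cd a_j)\big]=u_{ij}+u_{ji} .
\end{align}
The first is annihilated by $Q$. The second is annihilated by both $Q$ and
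$\bar Q$, and it is a singlet. We split a set $S$ into pairs and multiply the
corresponding factors $u_{ij}$, or alternatively the factors $v_{ij}$. For each
leg $l\notin S$ we include a factor $\varepsilon_l\cd a_l$ with a normalised
physical polarisation vector. Since $Q$ and $\bar Q$ are derivations, the
product is again a solution, and it has no ghosts outside $S$. Consider its term
with ghosts on all of $S$. Linear combinations of $u$-products can make this
term any tensor of ghost number zero. Linear combinations of $v$-products can
make it any singlet, because the singlets of $2m$ doublets are spanned by
products of $\epsilon$ tensors.

Suppose that two rules follow from $Q\M=0$, and let $E^S$ be the difference of
their weights. If the rules are different, we choose a smallest $S$ with
$E^S\neq0$ and evaluate their difference on a linear combination of the
$u$-products for this $S$. Proper subsets of $S$ do not contribute, by the
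choice of $S$. Hence the sesquilinear form $E^S$ vanishes whenever its two
arguments are equal, which forces $E^S=0$. This contradiction shows that
\emph{the cross-term rule is the only ghost rule which follows from the BRST
identity alone}.

Now suppose that a rule follows from both identities. We compare it with
Eq.~(\ref{eq:singlet}) and repeat the argument with the $v$-products, all of
whose terms are singlets. It shows that $w^S$, restricted to the singlets, is
$(-1)^m$ times the unit matrix. Assume that the contribution of $S$ could be
written with fewer than $d_m$ contractions $(X_i,Y_i)$ or their real parts,
where $X_i$ and $Y_i$ are linear combinations of the $\amp_\sigma$. Then all
$X_i$ would vanish on some non-zero singlet, which is impossible for a definite
form. Thus \emph{no ghost rule following from the two Ward identities has fewer
terms than Eq.~(\ref{eq:singlet})}.

\section{Five Gluons, Other Gauges and Massive Bosons}
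\label{sec:beyond}

In Section~\ref{sec:example}, $\Delta_1$ and $\Delta_2$ vanished separately for
$\xi=1$. This is special to four particles. Consider the five-gluon tree
amplitude in the Feynman gauge, with four covariant gluons and one physical
gluon. Its four-ghost amplitudes have no open Lorentz index, so that $\Delta_2$
is a sum of ordinary squared moduli.

We take the collinear limit $k_1\to z\ell$, $k_2\to(1-z)\ell$. The diagrams with
a pole in $s_{12}=(k_1+k_2)^2$ are those in which the ghosts 1 and 2 merge into
a gluon. The ghost vertex supplies the momentum of the $\cb$ leg as the
polarisation vector of this gluon. The rest of the diagram is $H_{34}$ or
$H_{43}$, and these agree by Eq.~(\ref{eq:Hdiff}), since both polarisation
vectors are orthogonal to their momenta. Therefore
\begin{equation}
  |s_{12}\,\amp_{\cb c\cb c}|\to z\,|h|,\qquad
  |s_{12}\,\amp_{c\cb c\cb}|\to(1-z)\,|h| .
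\end{equation}
Here $h=gf^{12e}H_{34}$, where the merged gluon has the colour $e$ and the
polarisation vector $\ell$. Equation~(\ref{eq:Hlong}) shows, after relabelling,
that $h$ is generically non-zero. For $z\neq\frac12$ we thus have $\Delta_2>0$
close to the limit, and Eq.~(\ref{eq:main}) gives
\begin{equation}
  \Delta_1=-\Delta_2\neq0 .
\end{equation}
For five gluons, the two rules disagree even after summing all terms with a
fixed number of ghosts. Only the complete sums are equal.

Next we consider tree amplitudes with $\xi\neq1$ on the internal lines, keeping
$-\eta^{\mu\nu}$ for the external sums. The gluon kernel no longer annihilates
an on-shell wave $a_\mu(x)$, but maps it to
$(\xi^{-1}-1)\partial_\mu\,\partial\cd a$. For the BRST transformation, the
right-hand side of Eq.~(\ref{eq:master}) becomes $\epsilon$ times
\begin{equation}
  (\xi^{-1}-1)\int(\partial\cd a)\cdot\partial^\mu(gA_\mu\times c)
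  =-(\xi^{-1}-1)\int(\partial\cd a)\cdot\frac{\delta\M}{\delta\cb},
\end{equation}
where we used the last equality in Eq.~(\ref{eq:stationary}). Moved to the
left-hand side, this term changes the factor $\xi^{-1}$ of $\delta\cb$ into one.
Hence $Q\M=0$ holds with the same operator $Q$ as before, and $\Wc=\Wp$ for
every $\xi$. Equation~(\ref{eq:fourresult}) is therefore the exact error of the
textbook rule for four gluons,
\begin{equation}
  \label{eq:error}
  \sum_{\rm colours}(\Ws-\Wp)=216\,g^4(1-\xi)^2 .
\end{equation}
Among the linear covariant gauges, the textbook rule holds for all processes if
and only if $\xi=1$.

Finally, we turn to tree amplitudes in a spontaneously broken theory such as the
Standard Model, with widths neglected. Let $\phi$ be the real scalar fields, $v$
their vacuum value and $\delta\phi=c^at^a\phi$, where the antisymmetric
generators $t^a$ include the couplings. The 't~Hooft-Feynman gauge is defined by
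the function $F^a=\partial\cd A^a+\phi\cdot t^av$. We introduce the auxiliary
field $B$, with $\delta\cb=B$, $\bar\delta c=-B-g\,\cb\times c$, $\delta B=0$
and $\bar\delta B=-g\,\cb\times B$. Then
$\delta^2=\bar\delta^2=\{\delta,\bar\delta\}=0$~\cite{Ojima,BT}. The
gauge-fixing and ghost terms can be written as
\begin{equation}
  \int\Big(\tfrac12B^2+B\cdot F-\cb\cdot\delta F\Big)
  =\tfrac12\int B^2-\delta\bar\delta\int\Big(\tfrac12A^2+v\cdot\phi\Big).
\end{equation}
They are thus invariant under both transformations, and remain so when $B=-F$ is
eliminated.

For a mass eigenstate with mass $M$ and Goldstone field $\chi$, we have
$F=\partial\cd A+M\chi$. At linear order $\delta\chi=Mc$ and
$\bar\delta\chi=M\cb$. The kernels of $A_\mu$, $\chi$, $c$ and $\cb$ are all
proportional to $k^2-M^2$, so the right-hand side of Eq.~(\ref{eq:master})
vanishes on shell. We set $\chi=\i b\,\mathrm e^{-\i k\cdot x}$ and use a
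five-component notation as in Ref.~\cite{CG},
\begin{equation}
  \hat a=(a,b),\qquad \hat k=(k,M),\qquad \hat r=\frac{(k,-M)}{2M^2},
  \qquad \hat\eta=\mathrm{diag}(\eta,-1).
\end{equation}
The Ward operators then take exactly the form~(\ref{eq:Q}), with
$\hat k^2=\hat r^2=0$ and $\hat r\cd\hat k=1$. The tensor~(\ref{eq:P}) becomes
$-\eta^{\mu\nu}+k^\mu k^\nu/M^2$, and its Goldstone components vanish. This is
the physical sum for a massive boson. Hence Eqs.~(\ref{eq:family})
and~(\ref{eq:singlet}) hold for any number of massive and massless gauge bosons,
provided that each massive leg is also replaced by its Goldstone boson, with the
weight $+1$.

\section{Summary}
\label{sec:summary}

We have determined how the labels of external ghosts may be contracted when
gluon polarisations are summed with $-\eta^{\mu\nu}$. In the Feynman gauge,
exactly the matrices of unit determinant are allowed, for any number of gluons
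and loops. The cross terms of Ref.~\cite{KM} and the signed squares of
Ref.~\cite{Nachtmann} are two special cases. It is enough to square the singlet
combinations of the ghost amplitudes, and the resulting rule is the shortest one
implied by the two Ward identities.

Our results confirm the rule of Ref.~\cite{KM}, as well as the observation made
there that single cross terms are not squares. They refute the conclusion that
the textbook rule fails in the Feynman gauge. That rule has to be applied with
both orientations of every ghost line: as Eq.~(\ref{eq:KMnumbers}) shows,
computing one square and doubling it gives a different answer. We have not
traced the discrepancy in Ref.~\cite{CS}, but the rule $\Ws$ evaluated in the
Feynman gauge cannot be its source.

The anti-BRST symmetry and the quartet argument are old tools, and unitarity
with two BRST charges has been studied before, e.g., in Ref.~\cite{LM}. The new
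step is to rotate the ghosts in only one of the two amplitudes, by a
transformation which preserves the Ward identities although it is no symmetry of
the action. The uniqueness result of Section~\ref{sec:singlet} explains why
arguments based on the BRST identity alone lead to the cross terms and to
nothing else.

Some limitations should be kept in mind. We have treated $\xi\neq1$ and broken
theories only at tree level. The singlet rule reduces the number of
contractions, not the number of Feynman diagrams. Its optimality refers to rules
of the form~(\ref{eq:ansatz}), and says nothing about helicity methods or about
ghost-free schemes like those of Kosmopoulos~\cite{Kosmopoulos}, which rearrange
the amplitudes before the sums are performed.

\end{document}
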